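\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\va}{\varepsilon}
\newcommand{\be}{\beta}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\gH}{\nabla_{\mathbb H}}
\newcommand{\DH}{\Delta_{\mathbb H}}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\bg}{\mathbf g}
\newcommand{\id}{\mathrm{id}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
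\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Multi-peak Solutions of the Perturbed Webster Scalar Curvature Problem: Existence, Non-existence and Exact Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Webster scalar curvature problem on the CR sphere with curvature $1+\va K$, without any symmetry. For any finite set of flat maxima of $K$, with arbitrary flatness orders and any number of bubbles at each point, we give an explicit criterion for the existence of solutions concentrating on that set as $\va\to0$. For regular maxima the criterion is necessary and sufficient, apart from one resonant pattern of orders, which we treat separately. Under a non-degeneracy assumption we also find the exact number of these solutions.
\end{abstract}

\section{Introduction and main results}

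A conformal multiple of the round contact form on $\mathbb S^{2n+1}$ has a prescribed Webster scalar curvature exactly when the conformal factor solves a subelliptic equation with critical growth. For a curvature close to a positive constant, the Cayley transform brings this equation to the form
\begin{equation}\label{P}
-\DH u=(1+\va K)u^p,\qquad u>0,\qquad u\in S^1_0(\Hn).
\end{equation}
Here $n\ge1$, $Q=2n+2$, $p=\frac{Q+2}{Q-2}=1+\frac2n$, and $K$ is a bounded measurable function on the Heisenberg group $\Hn$.

Solutions of \eqref{P} near a single non-concentrating bubble were found by Malchiodi and Uguzzoni \cite{MU} and, under symmetry, by Felli and Uguzzoni \cite{FU}. Cao, Peng and Yan \cite[Theorem 1.1]{CPY} obtained concentrating solutions. They assume that $n>1$, that $K$ is cylindrically symmetric, and that $K$ has two maxima on the axis with profile $c'|z|^{2\gamma}+c''|t|^\gamma$, $1<\gamma<n$, and they construct a solution with one peak at each. The Euclidean model for this result is due to Cao, Noussair and Yan \cite{CNY}. Later, Tang, Wang and Zhang \cite{TWZ} built multi-bump solutions for periodic or suitably modified curvatures. Qiang, Tang and Wang \cite{QTW1,QTW2} proved compactness theorems, and degree formulas for flatness orders in $[Q-2,Q)$.

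The aim of this paper is to decide which finite sets of maxima of $K$ are concentration sets for \eqref{P}, how many bubbles can sit at each point, and how many such solutions there are. We first fix some notation.

Points of $\Hn$ are written $\eta=(z,t)\in\mathbb C^n\times\R$, with $(z,t)\circ(z',t')=(z+z',t+t'+2\,\mathrm{Im}\,z\cdot\bar z')$. We put
\[
|\eta|=(|z|^4+t^2)^{1/4},\qquad d(\xi,\eta)=|\xi^{-1}\circ\eta|,\qquad D_\la(z,t)=(\la z,\la^2t).
\]
The horizontal gradient $\gH$ consists of the fields $\pa_{\mathrm{Re}z_j}+2\,\mathrm{Im}z_j\,\pa_t$ and $\pa_{\mathrm{Im}z_j}-2\,\mathrm{Re}z_j\,\pa_t$, and $\DH$ is the sum of their squares. The space $S_0^1(\Hn)$ is the completion of $C_c^\infty$ for $\|u\|=\|\gH u\|_{L^2}$. The symbols $\nabla$, $C^1$, $C^2$ refer to ordinary derivatives.

We identify $g=(\xi,\de)\in\Hn\times(0,\infty)$ with the map $\eta\mapsto\xi\circ D_\de\eta$. The Jerison--Lee bubbles \cite{JL}
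\begin{equation}\label{U}
U_g(\eta)=\frac{(2n)^n\de^n}{((\de^2+|z'|^2)^2+t'^2)^{n/2}},\qquad (z',t')=\xi^{-1}\circ\eta,
\end{equation}
solve $-\DH U_g=U_g^p$. Let $\nu_g$ be the probability measure proportional to $U_g^{p+1}d\eta$. For $g=\id=(0,1)$ we write $U$ and $\nu$.

Let $\zeta_1,\dots,\zeta_m$ be distinct points and $k_1,\dots,k_m$ positive integers. Solutions $u_\va$ of \eqref{P}, defined at least along a sequence $\va\to0$, are \emph{of type} $(\zeta,k)$ if
\[
u_\va=\sum_{j=1}^m\sum_{l=1}^{k_j}U_{g_{j,l}}+v_\va,\qquad \|v_\va\|\to0,\qquad g_{j,l}\to(\zeta_j,0),
\]
and the scalar product of any two of these bubbles tends to zero. Nothing is assumed about the rates or the relative positions of the bubbles.

We call $\zeta$ a \emph{flat maximum of order} $\be>0$ if, locally uniformly as $\la\to0$,
\begin{equation}\label{flat}
f_\la(\eta):=\la^{-\be}\bigl(K(\zeta)-K(\zeta\circ D_\la\eta)\bigr)\to P(\eta),
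\end{equation}
where $P$ is continuous, $P\circ D_\la=\la^\be P$, and $P>0$ off the origin. It is \emph{regular} if \eqref{flat} holds in $C^1$ near the sphere $\{|\eta|=1\}$, and in $C^2$ near those points of the sphere where $\gH P=0$. We set
\[
w(x)=\int P(x\circ\eta)\,d\nu(\eta)\quad\text{if }\be<Q,\qquad
A=\int\frac{K(\zeta)-K(\zeta\circ\eta)}{|\eta|^{2Q}}\,d\eta\quad\text{if }\be>Q.
\]
Note that $A>0$ at a global maximum. We call $\zeta$ a \emph{Morse point} if $K$ is $C^2$ near $\zeta$, $\zeta$ is a non-degenerate critical point, and $\DH K(\zeta)<0$. A Morse point has order $2$ by definition. Our standing assumption is the following.
\begin{itemize}
\item[(K)] Each $\zeta_j$ is a flat maximum, or is a Morse point and $k_j=1$. The orders are numbered so that $\be_1\ge\dots\ge\be_m$. If $\be_j\ge Q$ then $\zeta_j$ is regular, and if $\be_j>Q$ then $A_j\ne0$.
\end{itemize}
We say that the orders are \emph{resonant} if $m\ge3$ and $\be_2=\dots=\be_m=n$. The criterion is as follows.
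\begin{itemize}
\item[(C)] $m\ge2$; $k_j=1$ whenever $\be_j\ge n$; $A_j>0$ whenever $\be_j>Q$; and one of the following holds:
\begin{itemize}
\item[(C1)] $\be_2<n$, or $m=2$ and $\be_2=n$;
\item[(C2)] $\be_m>n$ and $\dfrac1{\min(\be_1,Q)}+\dfrac1{\be_2}>\dfrac1n$, where equality is allowed if $\be_1=Q$.
\end{itemize}
\end{itemize}

\begin{theorem}\label{T1}
Let $n\ge1$ and assume {\rm(K)}.

{\rm(a)} If {\rm(C)} holds, then \eqref{P} has a family of solutions of type $(\zeta,k)$, defined for all small $\va>0$.

{\rm(b)} Suppose that the flat maxima among the $\zeta_j$ are regular and that the orders are not resonant. If \eqref{P} has solutions of type $(\zeta,k)$ along some sequence $\va\to0$, then {\rm(C)} holds.
\end{theorem}

Theorem 1.1 of \cite{CPY} is the symmetric case with $m=2$, $k=(1,1)$ and $\be_j=2\gamma_j\in(2,2n)$, where (C) always holds; see also Remark \ref{cyl}. For more points, the criterion is not a condition on pairs. If $n=3$ and three regular maxima have orders $4,4,2$, then any two of them form a concentration set, but the three together do not.

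We can also count the solutions.

\begin{theorem}\label{T2}
Let the $\zeta_j$ be regular flat maxima of orders less than $Q$, and assume {\rm(C)}. Suppose that $m=2$ or that the orders are pairwise distinct. Suppose also that each $w_j$ has only non-degenerate critical points, and let $N_j$ be their number. Put
\[
N=(m-1)\prod_jN_j^{k_j}\quad\text{if }\be_1<n,\qquad N=\prod_jN_j^{k_j}\quad\text{if }\be_1\ge n.
\]
Then there are $N$ families of solutions of type $(\zeta,k)$, defined and pairwise distinct for all small $\va$, and every sequence of solutions of this type eventually lies in their union.
\end{theorem}

The profile $P=c'|z|^{2\gamma}+c''|t|^\gamma$, with $c',c''>0$ and $1<\gamma<n+1$, is convex and has positive definite Hessian almost everywhere. Since $x\mapsto x\circ\eta$ is affine, Fatou's lemma applied to second differences shows that the Hessian of $w$ is positive definite. Hence $N_j=1$, and the two-peak solution of \cite{CPY} is unique when the two maxima are regular.

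For resonant orders the answer depends on the positions of the points. The \emph{weights} of a flat maximum of order $n$ are the critical values of $w$. A weight is \emph{stable} if it is the value at an isolated critical point of non-zero index. For $n=2$, a Morse point has the single stable weight $c_2|\DH K(\zeta)|$, where $c_2=\frac1{4n}\int|z|^2d\nu$. A point of order greater than $n$ has the single weight $0$. Let $M_{ij}=d(\zeta_i,\zeta_j)^{-2n}$ for $i\ne j$, and $M_{jj}=0$.

\begin{theorem}\label{T3}
Assume {\rm(K)}, with resonant orders.

{\rm(a)} Suppose that the flat maxima are regular and that solutions of type $(\zeta,k)$ exist along a sequence. Then all $k_j=1$, and $My=\varpi$ for some $y\in[0,\infty)^m$ and some vector $\varpi$ of weights of $\zeta_1,\dots,\zeta_m$.

{\rm(b)} Suppose that $\be_1=n$, that all $k_j=1$, that $M$ is invertible, and that $M^{-1}\varpi\in(0,\infty)^m$ for some vector $\varpi$ of stable weights. Then solutions of type $(\zeta,k)$ exist for all small $\va$.
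\end{theorem}

\begin{corollary}\label{cor}
Consider solutions with one bubble at each of $m\ge2$ Morse points. They always exist if $n\ge3$ or $n=m=2$, and never if $n=1$. If $n=2$ and $m=3$, form the three numbers $|\DH K(\zeta_i)|\,d(\zeta_j,\zeta_l)^{-4}$, $\{i,j,l\}=\{1,2,3\}$. Solutions exist if these numbers satisfy the strict triangle inequalities, and do not exist if one of them exceeds the sum of the other two.
\end{corollary}

Regularity cannot be dropped from Theorem \ref{T1}(b); see Remark \ref{reg}. We leave open the case $A_j=0$, the borderline cases between the two parts of Theorem \ref{T3}, and the case of several bubbles at a Morse point.

The closest Riemannian results are due to Chen and Lin. In \cite{CL1} they found radial bubble towers for curvatures close to a constant. In \cite{CL2} they described the blow-up of solutions on $\mathbb S^N$ as the curvature tends to a constant, and derived asymptotic formulas for the interaction of the blow-up points. Riemannian analogues of the threshold $n=(Q-2)/2$ and of the inequality in (C2) already occur in their work. Conditions on averages such as $w$ go back to Li \cite{Li}, and the function $\Ga$ below comes from \cite{AGP,MU}.

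Our method is a Lyapunov--Schmidt reduction in the tradition of Bahri \cite{Ba} and Rey \cite{Rey}, carried out with pointwise bounds as in \cite{WY,Pr}, and followed by a degree argument as in \cite{CNY,CPY}. The main difficulty is that the equations for different bubbles have very different sizes, so an error that is harmless for one bubble can dominate the equation of another. We therefore split the solution into one piece per bubble and estimate each piece relative to its own bubble.

Section 2 replaces \eqref{P} by a system for these pieces, and Section 3 reduces the system to finite dimensions. The theorems are proved in Section 4. The basic estimates are proved in Section 5.

\section{An equivalent problem}

Let $\G$ be convolution with Folland's fundamental solution $c|\eta|^{-2n}$ of $-\DH$ \cite{Fo}. By the Folland--Stein inequality \cite{FS}, $\G=(-\DH)^{-1}$ is bounded from $L^{(p+1)/p}$ to $S_0^1\subset L^{p+1}$.

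The maps $g=(\xi,\de)$ form a group, with left-invariant frame
\[
E=(E_0,E'),\qquad E_0=\de\pa_\de,\qquad E'=(\de\gH,\de^2\pa_t),
\]
where $E'$ acts on $\xi$. By \eqref{U}, the map $g\mapsto U_g/U$ and its reciprocal are smooth with values in $L^\infty$. By left invariance, every iterated $E$-derivative of $U_g$ is therefore $O(U_g)$, uniformly in $g$. Put $Z_g=EU_g/U_g$ and $W_F(g)=\int F\,d\nu_g$. Then
\begin{equation}\label{EW}
\int Z_g\,d\nu_g=0,\qquad EW_F(g)=(p+1)\int FZ_g\,d\nu_g .
\end{equation}
We define
\[
\Ga=W_K,\qquad V(g)=\int(K-\Ga(g))^2d\nu_g,\qquad T_gh=\frac{\G(U_g^ph)}{U_g},\qquad e(g,g')=\int\frac{U_{g'}}{U_g}\,d\nu_g .
\]
Thus $|E\Ga|^2\le CV$, $T_g1=1$, and $e(g,g')=\langle U_g,U_{g'}\rangle/\|U\|^2$.

Let $\bg=(g_i)$ be a finite family. We write $U_i,\nu_i,Z_i,T_i$ for the objects attached to $g_i$, and set
\begin{gather*}
\theta_i=\sum_{l\ne i}\frac{U_l}{U_i},\qquad \chi_i=\frac{U_i^3}{\sum_lU_l^3},\qquad e_{il}=e(g_i,g_l),\qquad e_i=\sum_{l\ne i}e_{il}=\int\theta_i\,d\nu_i,\\
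\kappa_i=(1+\va\Ga(g_i))^{-n/2},\qquad K_i=\frac{\va(K-\Ga(g_i))}{1+\va\Ga(g_i)} .
\end{gather*}
The $\chi_i$ form a partition of unity, and $p\le3$. Moreover,
\begin{equation}\label{chi}
\chi_i\le C(1+\theta_i)^{-3},\qquad 1-\chi_i\le\theta_i^3 .
\end{equation}
We look for $u$ in the form
\begin{equation}\label{split}
u=\sum_iu_i,\qquad u_i=\kappa_iU_i(1+\phi_i)=\G\bigl(\chi_i(1+\va K)u^p\bigr),
\end{equation}
with $\phi=(\phi_i)$ small in $L^\infty$. Dividing by $\kappa_iU_i$, we see that \eqref{split} is the system
\begin{equation}\label{sys}
(I-pT_i)\phi_i=T_ih_i,
\end{equation}
where
\[
h_i=\chi_i(1+K_i)(1+\phi_i+\vartheta_i)^p-1-p\phi_i,\qquad
\vartheta_i=\sum_{l\ne i}\frac{\kappa_lU_l(1+\phi_l)}{\kappa_iU_i}.
\]

\begin{proposition}\label{equiv}
Let $\va\to0$ and $\max_ie_i\to0$.

{\rm(a)} If $\phi$ solves \eqref{sys} and $\|\phi\|_\infty\to0$, then $u$ solves \eqref{P} and $\|u-\sum U_i\|\to0$.

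{\rm(b)} Let $u$ solve \eqref{P}, with $\|u-\sum U_i\|\to0$. After replacing $g_i$ by $g_i\gamma_i$ for suitable $\gamma_i\to\id$, the function $u$ has the form \eqref{split}, with $\|\phi\|_\infty\to0$ and $\int\phi_iZ_i\,d\nu_i=0$.
\end{proposition}

\begin{proof}
Let $\sigma=\sum U_i$. Whenever $u/\sigma\to1$ uniformly, the functions $F_i=\chi_i(1+\va K)(u/U_i)^p$ are bounded by \eqref{chi}. They tend to $1$ in $\nu_i$-measure, because $\theta_i\to0$ in $L^1(\nu_i)$.

(a) Summing \eqref{split} gives \eqref{P}. Also $\|u-\sigma\|\le C\sum\|F_i-1\|_{L^{(p+1)/p}(\nu_i)}\to0$.

(b) Let $v=u-\sigma$. Then $v=\G F$ with $F=(1+\va K)u^p-\sum U_i^p$. The function
\[
h=|F|\,1_{\{|v|\le\sigma\}}\Big/\sum U_i^p
\]
is bounded. It tends to zero in $\nu_i$-measure for each $i$, since $v/U_i$ and $\theta_i$ do. By Lemma \ref{LT}, $\G(hU_i^p)=o(1)U_i$ uniformly. Where $|v|>\sigma$ we have $|F|\le C|v|^p$. With $y=|v|1_{\{|v|>\sigma\}}$, this gives
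\[
|v|\le o(1)\sigma+C\G(y^p).
\]
Hence $y\le2C\G(y^p)$, and so $\|y\|_{L^{p+1}}\le C\|y\|_{L^{p+1}}^p$. As $\|y\|_{L^{p+1}}\to0$, eventually $y=0$. Thus $u/\sigma\to1$ uniformly.

Now let each $\gamma_i$ vary in a small neighbourhood of $\id$. Build $\chi_i$ from the family $(g_l\gamma_l)$, and define $u_i=\G(\chi_i(1+\va K)u^p)$. The first paragraph and Lemma \ref{LT} give $u_i/U_{g_i}\to1$, uniformly on $\Hn$ and in $\gamma$. So the vectors $\int u_iU_{g_i\gamma_i}^pZ_{g_i\gamma_i}\,d\eta$, which are continuous in $\gamma$, converge uniformly to
\[
\int (U-U_{\gamma_i})U_{\gamma_i}^pZ_{\gamma_i}\,d\eta .
\]
This expression vanishes at $\gamma_i=\id$, with invertible derivative $-\int U^{p+1}Z_\id\otimes Z_\id$. By the Brouwer degree, all these vectors vanish for some $\gamma_i\to\id$. This proves (b).
\end{proof}

\section{Notations and preliminary results}

Let $\Pi_g$ be the orthogonal projection of $L^2(\nu_g)$ onto the span of the components of $Z_g$, and let
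\[
S_g=(I-pT_g+\Pi_g)^{-1}T_g(I-\Pi_g),\qquad S_i=S_{g_i};
\]
see Lemma \ref{LT}. The operator $T_g$ is symmetric and $pT_gZ_g=Z_g$. Hence \eqref{sys}, together with $\int\phi_iZ_i\,d\nu_i=0$, is equivalent to
\begin{equation}\label{LS}
\phi_i=S_ih_i,\qquad R_i:=\int h_iZ_i\,d\nu_i=0 .
\end{equation}
We write $\pa$ for any component of $E$ acting on any $g_l$, and $E^{(i)}$ for $E$ acting on $g_i$.

\begin{proposition}\label{red}
There is $r_0>0$ such that, if $\va$ and $\max e_i$ are small, the equations $\phi_i=S_ih_i$ have a unique solution with $\|\phi\|_\infty\le r_0$. It is $C^1$ in $\bg$. As $\va+\max e_i\to0$, we have $\|\phi\|_\infty\to0$ and
\begin{equation}\label{R}
R_i=\frac{E\log(1+\va\Ga(g_i))}{p+1}+E^{(i)}e_i+\mathcal E_i,\qquad
|\mathcal E_i|+|\pa\mathcal E_i|\le o(e_i)+C\va^2V(g_i).
\end{equation}
\end{proposition}

\begin{proof}
Norms of functions with index $i$ are taken with respect to $\nu_i$. Put $Q'=Q/(Q-1)$, $\tau_i=\min(\theta_i,1)$ and $B_i=|K_i|+\sum_\pa|\pa K_i|$. Then $\tau_i^2\le\theta_i^{Q'}$. By $|E\Ga|^2\le CV$ and Lemma \ref{LI}(i),
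\begin{equation}\label{sizes}
\|B_i\|_\infty\le C\va,\quad \|B_i\|_2^2\le C\va^2V(g_i),\quad \|\tau_i\|_Q^Q\le e_i,\quad \int\theta_i^{Q'}d\nu_i\le Ce_i^{Q'} .
\end{equation}
Write $h_i=K_i+p\vartheta_i+r_i$. With $\Phi(b,y)=(1+b)(1+y)^p-1-b-py$, we have
\[
r_i=\Phi(K_i,\phi_i+\vartheta_i)-(1-\chi_i)(1+K_i)(1+\phi_i+\vartheta_i)^p .
\]
For the pointwise bounds below we use this formula where $\theta_i\le1$, and the definition of $h_i$ where $\theta_i>1$. We also use \eqref{chi} and $|\pa\chi_i|\le C\chi_i(1-\chi_i)$.

For $\|\phi\|_\infty,\|\tilde\phi\|_\infty\le r_0\le\frac12$ we obtain
\[
|h_i|\le C(B_i+\tau_i+\phi_i^2),\qquad
|h_i(\phi)-h_i(\tilde\phi)|\le C(B_i+\tau_i+r_0)\|\phi-\tilde\phi\|_\infty .
\]
Since $S_i:L^Q\to L^\infty$ is bounded, $\phi\mapsto(S_ih_i)$ is a contraction of the ball of radius $r_0$ when $r_0$ is small. Its fixed point satisfies $\|\phi\|_\infty\le C(\va+\max e_i^{1/Q})$, and it is $C^1$ in $\bg$ by the implicit function theorem.

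Next, $\pa\phi_i=(\pa S_i)h_i+S_i\pa h_i$, and
\[
|\pa h_i|\le C(B_i+\tau_i)(1+\|\pa\phi\|_\infty)+C|\phi_i||\pa\phi_i| .
\]
The $L^Q\to L^\infty$ bounds for $S_i$ and $\pa S_i$ give $\|\pa\phi\|_\infty\to0$. Their $L^2$ bounds then give
\[
\|\phi_i\|_2^2+\|\pa\phi_i\|_2^2\le C\|B_i+\tau_i\|_2^2\le C\bigl(\va^2V(g_i)+e_i^{Q'}\bigr).
\]
Finally,
\[
|r_i|+|\pa r_i|\le C\bigl(B_i^2+\theta_i^{Q'}+\phi_i^2+|\pa\phi_i|^2\bigr),\qquad
|\vartheta_i-\theta_i|+|\pa(\vartheta_i-\theta_i)|\le o(1)\theta_i .
\]
So $\mathcal E_i=\int\bigl(r_i+p(\vartheta_i-\theta_i)\bigr)Z_i\,d\nu_i$ obeys the stated bound. The remaining part of $R_i$ is $\int(K_i+p\theta_i)Z_i\,d\nu_i$. By \eqref{EW} and the definition of $e$, it equals the first two terms of \eqref{R}.
\end{proof}

By Propositions \ref{equiv} and \ref{red}, it remains to study the zeros of $R=(R_i)$. For this we need the behaviour of $\Ga$ near a point $\zeta$ as in (K). Put
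\[
\om=|E\Ga|+V,\qquad \psi(\de)=\de^{\min(\be,Q)}\ \text{ if }\be\ne Q,\qquad \psi(\de)=\de^Q\log\tfrac1\de\ \text{ if }\be=Q .
\]
We say that $\zeta$ is of the \emph{first kind} if it is a flat maximum with $\be<Q$, and of the \emph{second kind} otherwise. We write $\xi=\zeta\circ D_\de x$ for the first kind and $\xi=\zeta\circ x$ for the second. Let $\cB=\{|x|<r\}$, where $r$ is fixed, large for the first kind and small for the second.

A sequence $g=(\xi,\de)$ with $\de\to0$ is \emph{admissible} if $x$ is bounded (first kind), or if $x\in\overline\cB$ (second kind). It is \emph{balanced} if $E'\Ga(g)=o(\om(g))$. The following lemma is proved in Section 5.

\begin{lemma}\label{LG}
{\rm(i)} Along an admissible sequence, $\om(g)\ge c\,\psi(\de)$.

{\rm(ii)} Along an admissible balanced sequence, $|E_0\Ga(g)|\asymp\om(g)\asymp\psi(\de)$. Eventually $E_0\Ga(g)>0$ if $\be>Q$ and $A<0$, and $E_0\Ga(g)<0$ in all other cases. For the first kind, the limit points of $x$ are critical points of $w$, and these all lie in $\cB$. For the second kind, $x\to0$.

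{\rm(iii)} If $\zeta$ is regular and of the first kind, every balanced sequence $g\to(\zeta,0)$ is admissible.

{\rm(iv)} For small $\de$, the map $x\mapsto E'\Ga$ has no zero on $\pa\cB$ and has degree $\pm1$ on $\cB$.

{\rm(v)} For the first kind, $\de^{-\be}E\Ga\to-EW_P(x,1)$ locally uniformly in $x$. Here $E'W_P(x,1)=(\gH w,\pa_tw)$, and $E_0W_P(x,1)=\be w(x)$ at critical points of $w$. For bounded $x$, both $V$ and all iterated $E$-derivatives of $\Ga$ are $O(\de^\be)$. At a Morse point, $\de^{-2}E_0\Ga\to2c_2\DH K(\zeta)$ as $g\to(\zeta,0)$.
\end{lemma}

\section{Proof of the main results}

We index the bubbles by $i=(j,l)$, with $\de_{j,1}\ge\de_{j,2}\ge\cdots$, and abbreviate $(j,1)$ to $j$. Put $\om_i=\om(g_i)$, $\psi_i=\psi_j(\de_i)$, $\mu_i=\de_i^n$, and
\[
q_j=\frac{\min(\be_j,Q)}n-1>-1,\qquad
\bar e_j=\mu_j\max_{j'\ne j}\mu_{j'},\qquad \bar e_{j,l}=\frac{\mu_{j,l}}{\mu_{j,l-1}}\quad(l\ge2).
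\]
The inequality in (C2) reads $q_1q_2<1$, and the case of equality reads $q_1q_2=1$.

We pass to subsequences freely. A bubble $i'\ne i$ lies \emph{below} $i$ if $\de_{i'}+d(\xi_i,\xi_{i'})=O(\de_i)$. Otherwise we may assume that Lemma \ref{LI}(ii) applies to $e_{ii'}$. Let $\iota=(1,0,\dots,0)$. If $e_{ii'}=o(e_i+\va\om_i)$ for every $i'$ below $i$, then \eqref{R} and Lemma \ref{LI} give
\begin{equation}\label{force}
R_i=\frac{\va}{p+1}E\Ga(g_i)+ne_i\,\iota+o(e_i+\va\om_i).
\end{equation}

\begin{lemma}\label{apriori}
Assume {\rm(K)}, with regular flat maxima, and let $R(\bg)=0$ along a sequence, with $g_{j,l}\to(\zeta_j,0)$ and $\max e_i\to0$. Then $m\ge2$, $k_j=1$ whenever $\be_j\ge n$, and $A_j>0$ whenever $\be_j>Q$. Moreover, each $g_i$ is admissible and balanced, \eqref{force} holds, and
\begin{equation}\label{bal}
e_i\asymp\bar e_i\asymp\va\psi_i .
\end{equation}
\end{lemma}

\begin{proof}
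We show, by induction from the narrowest bubble to the widest, that $g_i$ is admissible and balanced, that $e_i\asymp\va\psi_i$, and that $e_{ii'}=o(e_i)$ for $i'$ below $i$.

Let $i'$ lie below $i$. Then both bubbles concentrate at the same point. Since $e_{ii'}\to0$, Lemma \ref{LI}(iii) gives $\de_{i'}=o(\de_i)$, so the claim holds for $i'$. As $g_{i'}$ is admissible, so is $g_i$. By Lemma \ref{LG}(i),
\[
e_{ii'}\le e_{i'}\le C\va\psi_{i'}=o(\va\psi_i)=o(\va\om_i).
\]
Thus \eqref{force} holds for $i$, whether or not any bubble lies below it.

The first component of $R_i=0$ gives $e_i\le C\va\om_i$. The other components then show that $g_i$ is balanced, and hence admissible by Lemma \ref{LG}(iii). Returning to the first component and using Lemma \ref{LG}(ii), we get $E_0\Ga(g_i)<0$ and $e_i\asymp\va\psi_i$. This completes the induction. It also shows that $A_j>0$ if $\be_j>Q$.

If $\be_j\ge Q$ and $k_j\ge2$, the narrowest bubble at $\zeta_j$ satisfies $e_i\ge c\de_i^{2n}\gg\psi_i$, which is impossible. So $k_j=1$ at all points of the second kind. At a point of the first kind, admissibility shows that $(j,l+1)$ lies below $(j,l)$. Since $e_1>0$ and the bubbles below contribute only $o(e_1)$, we must have $m\ge2$. Lemma \ref{LI}(iii) now gives $e_i\asymp\bar e_i$. Finally, if $k_j\ge2$, then \eqref{bal} gives $\va\mu_{j,2}^{q_j}\asymp1/\mu_j\to\infty$. Hence $q_j<0$.
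\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}(b).}
By Propositions \ref{equiv} and \ref{red}, Lemma \ref{apriori} applies. Let $\ell_j=\log(1/\de_j)$ if $\be_j=Q$, and $\ell_j=1$ otherwise. Then \eqref{bal} says that
\[
\va\mu_j^{q_j}\ell_j\asymp\max_{j'\ne j}\mu_{j'} .
\]
Let $\mu_a$ be the largest of the $\mu_j$. Then $\mu_j^{q_j}\ell_j\asymp\mu_a/\va$ for all $j\ne a$, and $\mu_a^{q_a}\ell_a\le C\mu_a/\va$. So the numbers $q_j$, $j\ne a$, are all negative, all zero, or all positive.

If they are negative, then $\be_2<n$. If they are zero, then $q_a\ge0$, so $\be_2=\be_m=n$; since resonance is excluded, $m=2$. In both cases (C1) holds.

If they are positive, then $q_a>0$ too, so $\be_m>n$. Moreover,
\[
\mu_1\le C\va\mu_2^{q_2}\ell_2,\qquad \mu_2\le C\va\mu_1^{q_1}\ell_1 .
\]
As $\mu_1\to0$, this forces $q_1q_2\le1$. Then $q_2\le1$, so $\ell_2=1$, and $\mu_1\le C\va^{1+q_2}\mu_1^{q_1q_2}\ell_1^{q_2}$. If $q_1q_2=1$, then $\ell_1$ must be unbounded, that is, $\be_1=Q$. So (C2) holds. \hfill$\square$

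\medskip
For existence we first solve \eqref{bal} in a topological sense. Put $\La_i=\log(\bar e_i/(\va\psi_i))$.

\begin{lemma}\label{scales}
Assume {\rm(C)}. For small $\va$ there is a bounded connected open set $\cO_\va$ of widths $(\de_i)$ such that $\deg(\La,\cO_\va,0)\ne0$ and $\min_{\pa\cO_\va}|\La|\to\infty$. Uniformly on $\overline{\cO}_\va$, we have $\de_i\to0$, $\de_{j,l+1}=o(\de_{j,l})$ and $\bar e_{j,l+1}=o(\bar e_{j,l})$.
\end{lemma}

\begin{proof}
Let $L=\log(1/\va)$. Suppose first that we are not in the case of equality in (C2). Write $\mu_i=\va^{\al_i}$. Then $\La=L(\cH(\al)+o(1))$ locally uniformly on the set where all $\al_i>0$, with
\[
\cH_j=1+q_j\al_j-\min_{j'\ne j}\al_{j'},\qquad \cH_{j,l}=1+q_j\al_{j,l}+\al_{j,l-1}\quad(l\ge2).
\]
For $a\ne b$, let the \emph{cell} $(a,b)$ be the set where $\al_a\le\al_b\le\al_j$ for all $j\ne a,b$. On this cell $\cH$ is affine, with determinant
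\begin{equation}\label{det}
(q_aq_b-1)\prod_{j\ne a,b}q_j\ \prod_jq_j^{k_j-1}.
\end{equation}
Under our assumptions $q_aq_b<1$ for every pair, and $q_j<0$ if $k_j\ge2$. In the cell, the equations $\cH=0$ read
\begin{equation}\label{alpha}
\al_a=\frac{1+q_b}{1-q_aq_b},\quad \al_b=\frac{1+q_a}{1-q_aq_b},\quad q_j\al_j=q_b\al_b\ \ (j\ne a),\quad \al_{j,l}=\frac{1+\al_{j,l-1}}{|q_j|}.
\end{equation}
Take $(a,b)=(1,m)$ under (C1), and $(a,b)=(1,2)$ under (C2). Then $q_b\le q_a$, and $q_b/q_j\ge1$ for $j\ne a,b$. So \eqref{alpha} defines a point $\al^*$ of that cell with positive entries, and $\cH(\al^*)=0$.

Consider any cell $(a,b)$ containing $\al^*$. By \eqref{alpha}, the numbers $q_j$, $j\ne a$, have a common sign. If $m\ge3$, this sign is negative under (C1) and positive under (C2). Hence \eqref{det} is non-zero and has the same sign for all these cells. It follows that $\al^*$ is an isolated zero of $\cH$. Its local degree is non-zero, because a generic small value in the image of one cell has preimages, and they all count with the same sign.

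Let $\cO_\va$ correspond to a small fixed ball about $\al^*$. At $\al^*$ we have $\al_{j,l+1}>\al_{j,l}$, since $|q_j|<1$, and also $\bar e_{j,l}=\va^{1+(1+q_j)\al_{j,l}}$. The remaining assertions follow if the ball is small enough.

Suppose now that $\be_1=Q$ and $q_1q_2=1$. Then all $k_j=1$, and $0<q_j\le q_2<1$ for $j\ge2$. With $s_j=\log(1/\mu_j)$, use the coordinates
\[
y_1=(1+q_1)L-\log s_1,\qquad y_j=L+q_js_j-s_1\quad(j\ge2).
\]
Let $\cO_\va=\{|y_1|<L,\ |y_j|<\sqrt L\text{ for }j\ge2\}$. On its closure $s_1\ge\exp(q_1L)\gg L$. Hence $s_j>s_1$ for $j\ge2$, and $\min_{j\ge2}s_j=q_1(s_1-L)+O(\sqrt L)$. Therefore $\La_j=y_j$ for $j\ge2$, and $\La_1=y_1+O(\sqrt L)$. The conclusion follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}(a).}
Let $\Omega_\va$ be the set of $\bg$ with $(\de_i)\in\cO_\va$ and $x_{j,l}\in\cB_j$. On $\overline\Omega_\va$ all bubbles are admissible. The bubbles below $(j,l)$ are the $(j,l')$ with $l'>l$, and they contribute $O(\bar e_{j,l+1})=o(\bar e_{j,l})$ to $e_{j,l}$. By Lemma \ref{LI}, $e_i\asymp\bar e_i\to0$, and \eqref{force} holds. Consider the homotopy $(1-\la)R+\la\bar R$, $0\le\la\le1$, where
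\[
\bar R_i=\Bigl(\bar e_i-\va\psi_i,\ \frac\va{p+1}E'\Ga(g_i)\Bigr).
\]
Take any sequence of zeros in $\overline\Omega_\va$ with $\va\to0$. The first components give
\begin{equation}\label{hom}
(1-\la)ne_i+\la\bar e_i=\va\Bigl(\la\psi_i-\frac{1-\la}{p+1}E_0\Ga(g_i)\Bigr)+o(e_i+\va\om_i).
\end{equation}
Since $\psi_i\le C\om_i$, we get $e_i\le C\va\om_i$. The other components then show that $g_i$ is balanced. By Lemma \ref{LG}(ii), $x_i$ stays away from $\pa\cB_j$, and \eqref{hom} yields $\bar e_i\asymp\va\psi_i$. So $\La$ is bounded, and eventually $(\de_i)\notin\pa\cO_\va$.

Thus $R$ and $\bar R$ have the same degree on $\Omega_\va$ for small $\va$. The first components of $\bar R$ depend only on the widths, and they have the signs of the $\La_i$. By Lemma \ref{LG}(iv), the widths can be frozen in the other components by a homotopy. Hence
\[
\deg(R,\Omega_\va,0)=\pm\deg(\La,\cO_\va,0)\ne0 .
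\]
So $R$ has a zero. As the zeros are balanced, $\xi_{j,l}\to\zeta_j$. Proposition \ref{equiv}(a) gives the required solution. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.}
Here $\La=L\,\cH(\al)$ exactly. By Lemma \ref{apriori}, any sequence of solutions of type $(\zeta,k)$ comes from zeros of $R$ with $\La$ and the $x_i$ bounded. Along a subsequence, $\al$ lies in one cell $(a,b)$. If $m\ge3$, the proof of Theorem \ref{T1}(b) shows that $q_j\ne0$ for $j\ne a$. So \eqref{det} is non-zero, and $\al$ tends to the point \eqref{alpha}, which must belong to the cell.

If $m=2$, then $\cH$ is affine and there is one such point. If $m\ge3$ and the orders are distinct, the point \eqref{alpha} belongs to its cell exactly when $q_b<q_a$ and $q_b/q_j>1$ for all $j\ne a,b$. It is then an interior point of the cell. Under (C2) this means $(a,b)=(1,2)$. Under (C1) it means $b=m$, with $a=1$ if $\be_1\ge n$, and with any $a<m$ if $\be_1<n$. So there are $m-1$ possible limits $\al^*$ if $\be_1<n$, and one otherwise.

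Near each $\al^*$ we use $(\La_i,x_i)$ as coordinates. On bounded sets of these coordinates, Lemma \ref{LI}(ii) gives $e_i=(\hat c_i+o(1))\bar e_i$. Here $\hat c_j$ is a positive constant, because the maximum in $\bar e_j$ is attained by one index which dominates the others. For $l\ge2$ we have $\hat c_{j,l}=c_1U(x_{j,l-1}^{-1})$. By \eqref{force} and Lemma \ref{LG}(v),
\begin{equation}\label{lim}
\frac{R_i}{\va\psi_i}\to n\hat c_i\exp(\La_i)\,\iota-\frac{EW_{P_j}(x_i,1)}{p+1}
\end{equation}
locally uniformly.

This convergence also holds in $C^1_{\rm loc}$. Indeed, the coordinate fields are combinations of the fields $\pa$, with smooth coefficients depending only on the $x_i$. So $\mathcal E_i/(\va\psi_i)\to0$ in $C^1_{\rm loc}$, by \eqref{R}. The other two terms of \eqref{R}, divided by $\va\psi_i$, are bounded in $C^2_{\rm loc}$ by Lemmas \ref{LG}(v) and \ref{LI}(i). Their uniform convergence therefore improves to $C^1$ convergence.

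The limit map in \eqref{lim} vanishes exactly when each $x_{j,l}$ is a critical point of $w_j$ and $n(p+1)\hat c_i\exp(\La_i)=\be_jw_j(x_i)$. Since $w_j>0$, it has $\prod N_j^{k_j}$ zeros. They are non-degenerate, because the derivative is block triangular with invertible diagonal blocks. Hence, for small $\va$, the map $R$ has exactly one zero near each of them, and no others in any fixed bounded set. By the uniqueness in Proposition \ref{red}, the resulting $N$ families account for all solutions of type $(\zeta,k)$.

Suppose that two of the families coincide along a sequence, with parameters $\bg$ and $\bg'$. Then $\sum_le(g_i',g_l)\to1$ for each $i$. By Lemma \ref{LI}(iii), at most one term of the sum fails to tend to zero. That term tends to $1$, so $g_l^{-1}g_i'\to\id$ for the corresponding $l$. The two families then have the same $\al^*$ and the same limits of the $x_i$, so they are the same family. \hfill$\square$

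\medskip
\noindent{\bf Proof of Theorem \ref{T3}.}
In (a), all $k_j=1$ by Lemma \ref{apriori}. In both parts, consider admissible balanced sequences $g_j$. Along a subsequence, Lemmas \ref{LG} and \ref{LI} give
\[
-E_0\Ga(g_j)=(n\varpi_j+o(1))\mu_j,\qquad e_j=(c_3+o(1))\mu_j(M\mu)_j,
\]
where $\varpi_j$ is a weight of $\zeta_j$ and $c_3=(2n)^nc_1$. Put $y=(p+1)c_3\mu/\va$.

(a) The first components of \eqref{force} show that $My\to\varpi$. Then $y$ is bounded, and we pass to the limit.

(b) Let $y$ range over a small ball about $M^{-1}\varpi$. At a flat maximum, let $x_j$ range over a small ball isolating the critical point of non-zero index with value $\varpi_j$. At a Morse point, let $x_j\in\cB_j$. Repeat the homotopy in the proof of Theorem \ref{T1}(a), with the first component of $\bar R_j$ replaced by $\frac{n\va}{p+1}\mu_j(My-\varpi)_j$.

As before, the zeros are balanced. So $x_j$ tends to the centre of its ball, and then $My\to\varpi$. Thus there is no zero on the boundary for small $\va$. The degree of $\bar R$ is non-zero, by the invertibility of $M$ and Lemma \ref{LG}(iv),(v). \hfill$\square$

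\medskip
Corollary \ref{cor} follows by taking all $\be_j=2$. For $m=3$ we have $\det M>0$. The entries of $M^{-1}\varpi$ are positive multiples of $\varpi_2M_{13}+\varpi_3M_{12}-\varpi_1M_{23}$ and its cyclic permutations.

\begin{remark}\label{cyl}
If $K=K(|z|,t)$ and the $\zeta_j$ lie on the axis $\{z=0\}$, the solutions in Theorem \ref{T1}(a) can be taken cylindrically symmetric. Indeed, restrict the $\xi_i$ to the axis. By uniqueness, $\phi$ is invariant under unitary maps of $z$, so the horizontal components of $R_i$ and of $E'\Ga$ vanish. The proof of Lemma \ref{LG}(iv) shows that $\pa_t\Ga$ has opposite signs at the two points of $\pa\cB$ on the axis. The degree argument is otherwise unchanged.
\end{remark}

\begin{remark}\label{reg}
Let $K$ be continuous, with $m\ge2$ flat maxima $\zeta_j$ of any orders less than $Q$. Choose points $\zeta_j^{(N)}\to\zeta_j$, different from $\zeta_j$. Modify $K$ in tiny disjoint balls about them, by an amount $o(d(\cdot,\zeta_j)^{\be_j})$, so that each becomes a flat maximum of order $1/2$. This preserves \eqref{flat} at $\zeta_j$. Theorem \ref{T1}(a), applied to $(\zeta_1^{(N)},\dots,\zeta_m^{(N)})$, and a diagonal argument give solutions of type $(\zeta,k)$ for every $k$. So Theorem \ref{T1}(b) fails without regularity.
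\end{remark}

\section{Appendix}

We use the non-degeneracy theorem of Malchiodi and Uguzzoni \cite{MU}: the solutions in $S_0^1(\Hn)$ of $-\DH v=pU^{p-1}v$ form a space of dimension $2n+2$, spanned by the components of $EU_g|_{g=\id}$. Recall that $Q'=Q/(Q-1)$, and note that $d\nu\asymp(1+|\eta|)^{-2Q}d\eta$.

\begin{lemma}\label{LT}
The operator $T_g$ is bounded from $L^1(\nu_g)$ to $L^{Q'}(\nu_g)$, and from $L^Q(\nu_g)$ to $L^\infty$. The operators $S_g$ and $ES_g$ are well defined, and are bounded on $L^2(\nu_g)$ and from $L^Q(\nu_g)$ to $L^\infty$. All bounds are independent of $g$.
\end{lemma}

\begin{proof}
By left invariance it is enough to work near $g=\id$. With respect to $\nu$, the operator $T=T_\id$ has the symmetric kernel
\[
\mathcal K(\eta,\eta')=\frac{c\,d(\eta,\eta')^{-2n}}{U(\eta)U(\eta')} .
\]
Let $s=2nQ'$, so that $s<Q$. Splitting the integral at $d(\eta,\eta')=(1+|\eta|)/4$, we find
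\[
\int\mathcal K(\eta,\eta')^{Q'}d\nu(\eta')\le C(1+|\eta|)^s\int d(\eta,\eta')^{-s}(1+|\eta'|)^{s-2Q}d\eta'\le C .
\]
This gives the two bounds for $T$. By interpolation, $T^{n+1}$ maps $L^2$ to $L^\infty$. Also $T$ is compact on $L^2$: by Schur's test it is the norm limit of the Hilbert--Schmidt operators with kernels $\min(\mathcal K,N)$, $N\to\infty$.

If $\phi\in L^2(\nu)$ and $\phi=pT\phi$, then $U^p\phi\in L^{(p+1)/p}$. So $U\phi$ lies in $S_0^1$ and solves the linearized equation. Hence $\ker(I-pT)$ is the range of $\Pi=\Pi_\id$, and $I-pT+\Pi$ is invertible on $L^2$. It is also invertible on $L^\infty$, as one sees by iterating $\phi=pT\phi+(F-\Pi\phi)$, where $F$ is the right-hand side.

Finally, $T_g=(U/U_g)\,T\,(U_g/U)^p$ and $\Pi_g$ depend smoothly on $g$ in all the operator norms used here. Hence so does $S_g$.
\end{proof}

\begin{lemma}\label{LI}
Let $g=(\xi,\de)$, $g'=(\xi',\de')$ and $e=e(g,g')$.

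{\rm(i)} $\|U_{g'}/U_g\|_{L^{Q'}(\nu_g)}\le Ce$, and all iterated $E$-derivatives of $e$, in $g$ or $g'$, are $O(e)$.

{\rm(ii)} If $\de=o(\de'+d(\xi,\xi'))$, then, with $c_1=\int U^p/\int U^{p+1}$ and $E$ acting on $g$,
\[
e=(c_1+o(1))\de^nU_{g'}(\xi),\qquad Ee=(n\iota+o(1))e .
\]

{\rm(iii)} $e\asymp(\de\de')^n(\de+\de'+d(\xi,\xi'))^{-2n}$.
\end{lemma}

\begin{proof}
(i) We have $U_{g'}/U_g=T_g((U_{g'}/U_g)^p)$ and $\int(U_{g'}/U_g)^pd\nu_g=e$. So the first claim follows from Lemma \ref{LT}. The second follows from the corresponding bounds for $U_g$.

(ii) We may take $g=\id$ and $\rho=\de'+|\xi'|\to\infty$. Then $U_{g'}(0)\asymp\de'^n\rho^{-2n}$. The ratio $U_{g'}/U_{g'}(0)$ tends to $1$ locally uniformly and is bounded on $\{|\eta|\le\rho/2\}$. Moreover,
\[
\int_{|\eta|>\rho/2}U^pU_{g'}\le C\de'^n\int_{|\eta|>\rho/2}|\eta|^{-Q-2}d(\eta,\xi')^{-2n}d\eta\le C\rho^{-2}U_{g'}(0).
\]
Hence $\int U^pFU_{g'}=U_{g'}(0)(\int U^pF+o(1))$ for each bounded $F$. Take $F=1$ and $F=pZ_\id$. Since $\int U_g^p=\de^n\int U^p$, we have $p\int U^pZ_\id=n\iota\int U^p$, and (ii) follows.

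(iii) By symmetry and invariance we may take $g=\id$ and $\de'\ge1$. The claim follows from (ii) when $\rho$ is large, and from compactness otherwise.
\end{proof}

\begin{lemma}\label{LTay}
Let $\de\to0$ and $\xi\to\xi_0$. Let $F$ run through a uniformly bounded sequence of functions converging to $F_0$ in $C^1$ near $\xi_0$. Then the variance of $F$ with respect to $\nu_g$ is $O(\de^2)$, and
\begin{equation}\label{tay1}
EW_F(g)=(0,\de\gH F(\xi),0)+o(\de).
\end{equation}
If the convergence holds in $C^2$, then
\begin{equation}\label{tay2}
EW_F(g)=\bigl(2c_2\de^2\DH F,\ \de\gH F,\ \de^2\pa_tF\bigr)(\xi)+o(\de^2).
\end{equation}
In particular, suppose that $\nabla F_0(\xi_0)\ne0$, and that the convergence holds in $C^2$ if $\gH F_0(\xi_0)=0$. Then
\begin{equation}\label{tay3}
|EW_F(g)|+\de^2\le C|E'W_F(g)| .
\end{equation}
\end{lemma}

\begin{proof}
The measure $\nu$ has a finite second moment, since $Q>2$. As $|F(g\eta)-F(\xi)|\le C\de|\eta|$, the variance is $O(\de^2)$.

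For $s=1$ or $2$ respectively, let $F_\xi$ be the Taylor polynomial of $F$ at $\xi$ of weighted degree $s$, where $t$ has weight two. Then $\de^{-s}(F-F_\xi)(g\eta)$ tends to zero pointwise and is $O(|\eta|^s)$. By \eqref{EW} and dominated convergence, $EW_F(g)=EW_{F_\xi}(g)+o(\de^s)$. By the symmetries of $\nu$,
\[
W_{F_\xi}(\xi',\de')=F_\xi(\xi')+c_2\de'^2\DH F_\xi ,
\]
and $\DH F_\xi$ is constant. This gives \eqref{tay1} and \eqref{tay2}. Finally, \eqref{tay3} follows from \eqref{tay1} if $\gH F_0(\xi_0)\ne0$. Otherwise $\pa_tF_0(\xi_0)\ne0$, and it follows from \eqref{tay2}.
\end{proof}

\noindent{\bf Proof of Lemma \ref{LG}.}
Take $\zeta=0$ and $f=K(0)-K$, so that $E\Ga=-EW_f$. At a flat maximum, $|f(\eta)|\le C\min(|\eta|^\be,1)$. Let $\cD=z\cdot\nabla_z+2t\pa_t$ be the generator of the dilations. It suffices to prove the assertions about sequences along subsequences.

\emph{Step 1: first kind, $x$ bounded.} We have $f(g\eta)=\de^\be f_\de(x\circ\eta)$. Dominated convergence gives
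\[
\de^{-\be}EW_f(g)\to EW_P(x,1),\qquad \int|f|\,d\nu_g=O(\de^\be),\qquad V\le\int f^2d\nu_g=o(\de^\be).
\]
Since $W_P(D_\la\xi,\la\de)=\la^\be W_P(\xi,\de)$, we also have
\begin{equation}\label{euler}
E_0W_P(x,1)+\cD w(x)=\be w(x)>0 .
\end{equation}
In particular $EW_P(x,1)$ never vanishes. This proves (i), (ii) and (v) for the first kind, except for the location of the critical points.

As $|x|\to\infty$, dominated convergence gives $\int|P(x\circ\eta)-P(x)|\,d\nu=o(|x|^\be)$. So $w=P+o(|x|^\be)$, and $E_0W_P(x,1)=o(|x|^\be)$ by \eqref{EW}. By \eqref{euler}, $\cD w>0$ for $|x|\ge r$ if $r$ is large. Hence all critical points of $w$ lie in $\cB$, and $\nabla w$ has degree $1$ there. The vector $(\gH w,\pa_tw)$ is obtained from $\nabla w$ by a unipotent matrix, so (iv) follows.

\emph{Step 2: second kind, $\xi\to\xi_0\ne0$.} Choose $r$ so small that $f$ is $C^1$ with $\nabla f\ne0$ on a neighbourhood of $\overline\cB\setminus\{0\}$, and $C^2$ near each zero of $\gH f$ in that set. This is clear at a Morse point. At a regular flat maximum it follows from the definition, which also gives $\cD f>0$ there. By Lemma \ref{LTay}, $c\de^2\le\om\le C|E'\Ga|$. So (i) holds, and the sequence is not balanced.

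Write $f$ as the sum of a function in $C^1_c$ and a bounded function vanishing near $\pa\cB$. Differentiating under the integral shows that $\nabla_\xi W_f\to\nabla f$ uniformly on $\pa\cB$ as $\de\to0$. Since $\nabla f$ has degree $\pm1$, we obtain (iv).

\emph{Step 3: Morse point, $\xi\to0$.} By Lemma \ref{LTay}, $E_0\Ga=(2c_2\DH K(0)+o(1))\de^2$ and $V=O(\de^2)$. This gives (i), (ii) and (v).

\emph{Step 4: regular flat maximum, $\rho:=|\xi|+\de\to0$.} Put
\[
f'=f1_{\{|\eta|\le4\rho\}},\qquad f''=f-f',\qquad \om'=|EW_{f'}(g)|+\rho^{\be-2}\de^2 .
\]
If $\de\asymp\rho$, then $\om'\le C\de^\be$. If $\de=o(\rho)$, apply Lemma \ref{LTay} to $F=f_\rho1_{\{|\eta|\le4\}}$ at the point $(D_{1/\rho}\xi,\de/\rho)$. Its hypotheses hold by regularity and because $\cD P=\be P>0$ on the unit sphere. We obtain $\om'\le C|E'W_{f'}|$. In both cases the variance of $f'$ is $O(\rho^{2\be-2}\de^2)$, so
\begin{equation}\label{upper}
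\om\le C\om'+C\int|f''|\,d\nu_g .
\end{equation}
For $|\eta|\ge4\rho$, formula \eqref{U} gives, with a constant $c_4>0$,
\begin{equation}\label{tail}
d\nu_g=c_4\de^Q|\eta|^{-2Q}\bigl(1+O(\rho/|\eta|)\bigr)d\eta,\qquad (p+1)Z_g=Q\iota+O(\rho/|\eta|).
\end{equation}

Let $\be<Q$ and $\de=o(\rho)$. Then $\int|f''|d\nu_g\le C\de^Q\rho^{\be-Q}=o(\om')$. Hence $0<\om\le C|E'\Ga|$, and the sequence is not balanced. This proves (iii).

Now let $\be\ge Q$, and put
\[
A(\rho)=\int f''|\eta|^{-2Q}d\eta,\qquad \om''=\de^Q|A(\rho)| .
\]
If $\be=Q$, then $A(\rho)\asymp\log(1/\rho)$ and $\int|f''|\rho|\eta|^{-2Q-1}d\eta=O(1)$. If $\be>Q$, then $A(\rho)\to A\ne0$ and the latter integral tends to zero. So \eqref{tail} yields
\[
EW_{f''}(g)=c_4Q\de^QA(\rho)(\iota+o(1)),\qquad \int|f''|\,d\nu_g\le C\om'' .
\]
When $\de\asymp\rho$ we have $\de^\be=o(\om'')$. Thus in both regimes
\begin{equation}\label{last}
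\om'\le C|E'\Ga|+o(\om'').
\end{equation}
Also $\om''\le C(|E_0\Ga|+\om')$. Together with \eqref{upper} and \eqref{last}, this gives $\om\asymp\om'+\om''$. Assertion (i) follows at once if $\be>Q$. If $\be=Q$, it follows from
\[
\om'+\om''\ge c\de^Q\bigl((\rho/\de)^{Q-2}+\log(1/\rho)\bigr)\ge c\de^Q\log(1/\de).
\]
If the sequence is balanced, \eqref{last} gives $\om'=o(\om'')$. Then
\[
E_0\Ga=-(c_4Q+o(1))\de^QA(\rho),\qquad \om\asymp\om''\le C\psi(\de),
\]
where we used $\rho\ge\de$. Together with (i), this proves (ii). \hfill$\square$

\end{document}
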